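\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\Mlt}{\mathrm{Mlt}}

\begin{document}
\title[Diassociative A-loops are Moufang]
{A short proof that diassociative A-loops are Moufang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinyon, Kunen, and Phillips showed that a diassociative loop whose inner
mappings are automorphisms must be Moufang. We prove this from the
definitions, assuming only the inverse property in place of
diassociativity, by comparing two permutations at three points.
\end{abstract}
\maketitle

\section{Introduction}
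\label{sec:intro}

A \emph{loop} is a set $L$ with a multiplication and an identity element
$1$, such that for each $x\in L$ the \emph{translations}
$L(x):y\mapsto xy$ and $R(x):y\mapsto yx$ are bijections. We write maps on
the right, and juxtaposition takes precedence over a dot, so that
$x\cdot yz$ means $x(yz)$. The translations generate the
\emph{multiplication group} $\Mlt(L)$, and the members of $\Mlt(L)$ which
fix $1$ are the \emph{inner mappings}. If all of these are automorphisms,
then $L$ is called an \emph{A-loop}, or an \emph{automorphic loop}.
General references on loops are \cite{bruck, pflugfelder}; for A-loops,
see \cite{bp, kkpv, voj}.

We call $L$ \emph{Moufang} if
\begin{equation}\label{eq:moufang}
x(y\cdot xz)=(xy\cdot x)z
\end{equation}
for all $x,y,z\in L$, and \emph{diassociative} if each two-generator
subloop $\langle x,y\rangle$ is a group. The first condition implies the
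second, by Moufang's Theorem (\cite{bruck}, VII.4). A diassociative loop
plainly has the \emph{inverse property}: for each $x$ there is an element
$x^{-1}$ such that
\begin{equation}\label{eq:ip}
x^{-1}(xy)=y=(yx)x^{-1}
\end{equation}
for all $y$. It also has the \emph{alternative property}:
$x\cdot xy=xx\cdot y$ and $yx\cdot x=y\cdot xx$.

The question of whether diassociative A-loops are Moufang goes back to the
1956 paper of R.H. Bruck and L.J. Paige \cite{bp}. J.M. Osborn
\cite{osborn} answered it for commutative loops in 1958. The general case
is due to M.K. Kinyon, K. Kunen, and J.D. Phillips \cite{kkp}, who worked
with the help of the theorem prover OTTER; the history is told in
\cite{kinyon}. Theirs is the only earlier proof known to us, and it is the
one to which the later accounts \cite{kkpv, voj} refer. Our purpose is to
give a simpler proof of their result, in the following form:

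\begin{theorem}\label{thm:main}
An A-loop with the inverse property is Moufang. In particular, all
diassociative A-loops are Moufang.
\end{theorem}

Bruck and Paige (\cite{bp}, Theorem~3.1) showed that an A-loop with either
the inverse or the alternative property is diassociative, so the two
assertions of \thmref{thm:main} are equivalent. We do not need their
theorem. Instead, with the help of Moufang's Theorem, we recover it along
with the rest of Corollary~1 of \cite{kkp}:

\begin{corollary}\label{cor:equiv}
In an A-loop $L$, each of these conditions implies the other three:
\begin{enumerate}
\item $L$ has the alternative property;
\item $L$ has the inverse property;
\item $L$ is Moufang;
\item $L$ is diassociative.
\end{enumerate}
\end{corollary}

\thmref{thm:main} will come from two applications of one lemma:

\begin{lemma}\label{lem:key}
Let $L$ be an A-loop with the inverse property, let $x,w,z\in L$, and put
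$b=wz$. Then for every $y\in\langle x,w\rangle$,
\begin{equation}\label{eq:key}
(x\cdot yz)z^{-1}=(xb)(b^{-1}y).
\end{equation}
\end{lemma}

The proofs of \lemref{lem:key} and \thmref{thm:main} quote no results from
the literature. The ideas which they take from \cite{bp} and \cite{kkp}
are identified in Sections \ref{sec:prelim} and \ref{sec:compare}.

\section{Preliminaries}
\label{sec:prelim}

Two standard facts are needed. The first concerns an arbitrary loop with
the inverse property. Setting $y=1$ in (\ref{eq:ip}) gives
$x^{-1}x=xx^{-1}=1$, so $(x^{-1})^{-1}=x$. Moreover,
\begin{equation}\label{eq:inv}
(xy)^{-1}x=y^{-1}\qquad\text{and}\qquad (xy)^{-1}=y^{-1}x^{-1}.
\end{equation}
Indeed, $(xy)^{-1}x=(xy)^{-1}(xy\cdot y^{-1})=y^{-1}$, and multiplying on
the right by $x^{-1}$ gives the other equation.

The second fact is our only use of the A-loop hypothesis.

\begin{lemma}\label{lem:agree}
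Let $L$ be an A-loop. If $\alpha,\beta\in\Mlt(L)$ agree at $1$, then
$\{t\in L: t\alpha=t\beta\}$ is a subloop of $L$.
\end{lemma}

\begin{proof}
This set consists of the fixed points of $\alpha\beta^{-1}$, which is an
inner mapping and therefore an automorphism.
\end{proof}

The device of extending an equation from a few elements to the subloop
they generate in this way is due to Bruck and Paige \cite{bp}, who used it
to show that A-loops are power associative (see also \cite{voj}, \S1.1).

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of \lemref{lem:key}]
The two sides of (\ref{eq:key}) are $y\alpha$ and $y\beta$, where
\[
\alpha=R(z)L(x)R(z^{-1}),\qquad \beta=L(b^{-1})L(xb).
\]
By (\ref{eq:inv}), we have $b^{-1}x^{-1}=(xb)^{-1}$ and $b^{-1}w=z^{-1}$.
Together with (\ref{eq:ip}), this gives
\[
1\alpha=x=1\beta,\qquad
x^{-1}\alpha=1=x^{-1}\beta,\qquad
w\alpha=(xb)z^{-1}=w\beta.
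\]
By \lemref{lem:agree}, $\alpha$ and $\beta$ agree on
$\langle x^{-1},w\rangle=\langle x,w\rangle$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:main}]
Given $x,y,z\in L$, put $w=xy$ and $b=wz$. Since $y\in\langle x,w\rangle$
and $x^{-1}\in\langle y^{-1},w\rangle$, \lemref{lem:key} yields both
\begin{align*}
(x\cdot yz)z^{-1}&=(xb)(b^{-1}y),\\
(y^{-1}\cdot x^{-1}z)z^{-1}&=(y^{-1}b)(b^{-1}x^{-1}).
\end{align*}
By (\ref{eq:inv}), the right sides are inverses of each other. Hence so
are the left sides; that is,
\begin{equation}\label{eq:sym}
(x\cdot yz)z^{-1}=z(z^{-1}x\cdot y)
\end{equation}
for all $x,y,z\in L$. Replacing $x$ by $zx$ and multiplying on the right
by $z$, we obtain
\begin{equation}\label{eq:middle}
(zx)(yz)=(z\cdot xy)z.
\end{equation}

This is already one of the usual forms of the Moufang law. To reach the
form (\ref{eq:moufang}), let $u=y\cdot xz$ and $v=(xz)^{-1}$, so that
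$uv=y$ and $vx=z^{-1}$. The instance $(xu)(vx)=(x\cdot uv)x$ of
(\ref{eq:middle}) then reads $(xu)z^{-1}=xy\cdot x$, whence
$x(y\cdot xz)=xu=(xy\cdot x)z$.
\end{proof}

\begin{proof}[Proof of \corref{cor:equiv}]
\thmref{thm:main} gives $(2)\Rightarrow(3)$, Moufang's Theorem gives
$(3)\Rightarrow(4)$, and $(4)\Rightarrow(1)$ is clear. Assume (1), and
define $x',x''\in\langle x\rangle$ by $xx'=1=x''x$. For each $y$, the maps
$L(x)L(y)$ and $L(yx)$ agree at $1$ and at $x$. By \lemref{lem:agree},
they agree at $x'$, so $y=(yx)x'$. The same argument with $R(x)R(y)$ and
$R(xy)$ shows that $y=x''(xy)$. Taking $y=x'$ in the last equation gives
$x'=x''$, and (2) follows.
\end{proof}

\section{Comparison with the Computer-aided Proof}
\label{sec:compare}

The proof in \cite{kkp} begins with a number of relations among the left,
right, and middle inner mappings, several of them taken from \cite{bp}.
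It next shows that $x\mapsto R(x)L(x)^{-1}$ is a homomorphism, and deduces
further relations from this. These feed into a calculation of fourteen
steps (\cite{kkp}, Lemma~2), and one more calculation produces the Moufang
law. Halfway through the fourteen steps appears the product
$(ya^{-1})(ax)$, with $a=(yx)z^{-1}$. That product suggested the right
side of (\ref{eq:key}) and our choice of $b$. The saving comes from
holding $b$ fixed while $y$ varies. Each side of (\ref{eq:key}) is then
the image of $y$ under a member of $\Mlt(L)$, so three evaluations
suffice, and the homomorphism and the relations among inner mappings can
all be dispensed with.

The argument can be summarized in terms of the two multiplications
\[
x*_z y=(x\cdot yz)z^{-1},\qquad x\circ_b y=(xb)(b^{-1}y)
\]
on a loop $L$ with the inverse property. The inversion map of $L$ is
always an antiautomorphism of $\circ_b$. The Moufang law, written as
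(\ref{eq:sym}), says exactly that it is an antiautomorphism of every
$*_z$. In an A-loop, the single choice $b=xy\cdot z$ makes $*_z$ and
$\circ_b$ agree at both $(x,y)$ and $(y^{-1},x^{-1})$, so the property
passes from the one multiplication to the other.

Finally, automorphisms entered only through \lemref{lem:agree}. The proofs
of \thmref{thm:main} and \corref{cor:equiv} therefore apply unchanged to
any loop in which the fixed points of each inner mapping form a subloop.

\end{document}
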